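# A short proof of the Buss–Exel–Meyer theorem on iterated reduced crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an inverse semigroup $S$ act on a groupoid $G$, and let $\mathcal B$ be a Fell bundle over $G\rtimes S$. Buss, Exel and Meyer proved that $C_r^*(G,\mathcal B)\rtimes_r S\cong C_r^*(G\rtimes S,\mathcal B)$ if $\mathcal B$ is inner exact over $G$, or if $G$ is closed in $G\rtimes S$. We give a short, self-contained proof, including the construction of the weak conditional expectation. It rests on one elementary lemma about idempotents, and it gives a necessary and sufficient condition for the isomorphism.

## 1. The theorem

Throughout, $S$ is a unital inverse semigroup, and $e,e'$ denote idempotents of $S$. Groupoids are locally compact and locally Hausdorff, with Hausdorff unit space and a Haar system.

Let $S$ act on a groupoid $G$ by partial equivalences [BM]. Let $L=G\rtimes S$ be the transformation groupoid, with the Haar system extending that of $G$, and let $X$ be the common unit space. We use only that $L$ is covered by open sets $L_t$, $t\in S$, with

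$$
L_1=G,\qquad L_tL_u=L_{tu},\qquad L_t^{-1}=L_{t^*},\qquad L_t\cap L_u=\bigcup_{v\le t,u}L_v. \tag{1}
$$

Let $\mathcal B$ be a Fell bundle over $L$. For open $O\subseteq L$, let $\mathfrak S(O)$ be the span of the continuous, compactly supported sections of $\mathcal B$ on Hausdorff open subsets of $O$, extended by zero. The closures

$$A_t=\overline{\mathfrak S(L_t)}\subseteq C_r^*(L,\mathcal B)$$

form a Fell bundle over $S$ with unit fibre $A=A_1$. For this or any other Fell bundle over $S$, define closed ideals of $A$ by

$$
I_t=\overline{\sum_{e\le t}A_e},\qquad I_K=\sum_{t\in K}I_t\quad(K\subseteq S\text{ finite}).
$$

Empty sums are $0$.

**Theorem 1.** *We have $A=C_r^*(G,\mathcal B)$, and the inclusions of the $A_t$ induce a surjective $*$-homomorphism*

$$C_r^*(G,\mathcal B)\rtimes_r S\longrightarrow C_r^*(G\rtimes S,\mathcal B).$$

*It is an isomorphism if and only if*

$$
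\operatorname{dist}(a,I_K)\le\Big\|a+\sum_{t\in K}a_t\Big\|_{C_r^*(L,\mathcal B)} \tag{$*$}
$$

*for all finite $K\subseteq S$, $a\in A$ and $a_t\in A_t$. This holds in each of the following cases.*

*(i) $\mathcal B$ is inner exact over $G$. That is, for each open $G$-invariant $U\subseteq X$, the sequence*

$$0\to C_r^*(G|_U,\mathcal B)\to C_r^*(G,\mathcal B)\to C_r^*(G|_{X\setminus U},\mathcal B)\to0$$

*is exact.*

*(ii) $G$ is closed in $G\rtimes S$.*

### Previous results

The isomorphisms in cases (i) and (ii) are due to Buss, Exel and Meyer [BEM, Theorems 8.11 and 8.14], who also show that the isomorphism can fail in general. Earlier special cases appear in [DKR] and [BE].

Reduced crossed products by inverse semigroups were defined by Exel [E2] using pure states. The definition by a weak conditional expectation is from [BEM] and extends a construction of Khoshkam and Skandalis [KS]. The later treatments [KM] and [BMa] build on the expectation of [BEM]. For actions by partial automorphisms, an Huef and Tolich [HT] describe the reduced crossed product without biduals. I know of no proof of (i) and (ii) in this generality other than the original one.

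### What is new

The proof and the criterion $(*)$ are new. Lemma 2 covers the bidual $A''$ by central corners, on each of which the expectation has an explicit finite formula. This formula gives both positivity of the expectation and the required norm estimate.

| Steps in [BEM] | Replacement here |
|---|---|
| Bidual Fell bundles, self-dual modules, partial isometries between fibres, and a normal form (§3, Lemma 4.5) | One Gram matrix identity (Proposition 3) |
| An auxiliary coefficient algebra, a Hilbert module over it, and the decomposition of an algebra of multipliers along irreducible elements of ideal lattices (4.10, 7.1–7.3) | One norm estimate (Proposition 4) |
| The isomorphism theorem for full algebras and the identification of induced with regular representations (8.1, 8.12) | Compression to $L^2(Gx,\mathcal B)$ (§4) |

No result of [BEM] is used. We need no saturation assumption, full groupoid algebra, or disintegration theorem. Section 5, which is not needed for Theorem 1, derives the general faithfulness theorems of [BEM] from the same lemma.

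Several ingredients have antecedents. Cutting by central projections and translating cosets both occur in [BEM]. Grouping terms by their germs goes back at least to [E2]. For groups, Proposition 4 is Exel's theorem on topological gradings [E1, Theorem 3.3]. Compression to a subgroupoid is a standard device; see, for example, [ACH].

## 2. The covering lemma and the expectation

In this section and the next, $(A_t)_{t\in S}$ is any Fell bundle in the sense of [E2]. Thus the $A_t$ are Banach spaces with products $A_t\times A_u\to A_{tu}$ and involutions $A_t\to A_{t^*}$ obeying the C\*-axioms, together with compatible isometric inclusions $A_t\subseteq A_u$ for $t\le u$. Each $A_e$ is a closed ideal of $A=A_1$, and each $A_t$ is a Hilbert $A$-bimodule. If $e\le t$, then $te=e$, so

$$A_tA_e\subseteq A_e\subseteq A.$$

Let $\mathcal A$ be the $*$-algebra obtained from the algebraic direct sum $\bigoplus_t A_t$ by identifying elements along the inclusions. Its enveloping C\*-algebra is $A\rtimes S$. Representations $\pi$ of $A$ are nondegenerate, and $\pi''$ denotes the normal extension to $A''$.

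An approximate unit of a closed ideal of $A$ converges strongly to a central projection in $A''$, called the support of the ideal. Write $p_t$ and $p_K$ for the supports of $I_t$ and $I_K$. Since $I_e=A_e$ and $A_eA_{e'}\subseteq A_{ee'}\subseteq A_e\cap A_{e'}$, the standard properties of supports give

$$
p_ep_{e'}=p_{ee'},\qquad p_t=\bigvee_{e\le t}p_e,\qquad p_K=\bigvee_{t\in K}p_t .
$$

The $*$-homomorphism $a\mapsto a(1-p_K)$ on $A$ has kernel $I_K$. Hence

$$
\|a(1-p_K)\|=\operatorname{dist}(a,I_K)\qquad(a\in A). \tag{2}
$$

**Lemma 2 (covering lemma).** *Fix a finite set $F\subseteq S$. For each idempotent $e$, put*

$$K(e)=\{t\in F: e\not\le t\},\qquad q_e=p_e(1-p_{K(e)}).$$

*Then $\bigvee_e q_e=1$.*

*Proof.* Let $q\ne0$ be a central projection in $A''$. Among the idempotents $e$ with $qp_e\neq0$, which include $1$, choose one with $|K(e)|$ minimal. If $t\in K(e)$ and $e'\le t$, then $K(ee')\subseteq K(e)\setminus\{t\}$, so $qp_ep_{e'}=0$. Thus $qp_ep_t=0$ for every $t\in K(e)$, and therefore $qq_e=qp_e\ne0$. So no nonzero central projection is orthogonal to all the $q_e$. ∎

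Letting $b$ run through an approximate unit of $A_e$, we obtain two consequences. First, a matrix $(z_{ij})$ over $A''$ is positive if $(b^*z_{ij}b\,q_e)$ is positive for all $e$ and all $b\in A_e$. Second,

$$
\|z\|=\sup\{\|zbq_e\|: e=e^2,\ b\in A_e,\ \|b\|\le1\}\qquad(z\in A''). \tag{3}
$$

**Proposition 3.** *There is a unique bounded linear map $E\colon A\rtimes S\to A''$ such that, for $a\in A_t$,*

$$
E(a)=E(a)p_t,\qquad E(a)b=ab\quad\text{whenever } e\le t,\ b\in A_e. \tag{4}
$$

*It is a completely positive, contractive $A$-bimodule map, and it is the identity on $A$.*

*Proof.* **Definition on $\mathcal A$.** For $a\in A_t$, at most one element of $A''$ satisfies (4), because $p_t=\bigvee_{e\le t}p_e$. To construct it, take a finite sum $b=\sum_{e\le t}b_e$ with $b_e\in A_e$, and put $T(b)=\sum ab_e\in I_t$. Expanding gives

$$T(b)^*T(b)=b^*(a^*a)b.$$

So $T$ is well defined and extends to a right $A$-linear map $I_t\to I_t$ of norm at most $\|a\|$. Let $(u_i)$ be an approximate unit of $I_t$. Any weak\* cluster point $E_t(a)$ of $T(u_i)$ satisfies (4) and has norm at most $\|a\|$. By uniqueness, $E_t$ is a linear $A$-bimodule map and $E_1=\mathrm{id}_A$.

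We check that $E_u$ extends $E_t$ when $t\le u$. Products $a=a'c$ with $a'\in A_t$ and $c\in A_{t^*t}$ are dense in $A_t$. If $e\le u$ and $b\in A_e$, then $cb\in A_{et^*t}$ and $et^*t\le ut^*t=t$. Hence $E_t(a)b=E_t(a')cb=ab$. Since $p_t\le p_u$, uniqueness gives $E_t(a)=E_u(a)$.

The maps $E_t$ therefore define a map $E\colon\mathcal A\to A''$. With the notation of Lemma 2, (4) gives the **local formula**

$$
E\Big(\sum_{t\in F}a_t\Big)\,b\,q_e=\Big(\sum_{t\in F,\ t\ge e}a_tb\Big)q_e\qquad(a_t\in A_t,\ b\in A_e). \tag{5}
$$

The sum on the right lies in $A_e$.

**Positivity.** We first note that

$$e\le t^*u\iff te=ue=v\ \text{ for some } v \text{ with } v^*v=e.$$

Indeed, suppose $e\le t^*u$. Then $te=tt^*ue\le ue$. Since also $e\le u^*t$, symmetry gives $te=ue$, and $(te)^*(ue)=e$. Conversely, the right side gives $e=et^*ue\le t^*u$.

Let $w_i=\sum_{t\in R}a_{i,t}\in\mathcal A$ for $i=1,\dots,n$, with $R$ finite and $a_{i,t}\in A_t$. Take $F=\{t^*u:t,u\in R\}$. Given $e$ and $b\in A_e$, put

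$$c_{i,v}=\sum_{t\in R,\ te=v}a_{i,t}b\in A_v.$$

By (5),

$$
b^*E(w_i^*w_j)b\,q_e
=\sum_{t^*u\ge e}(a_{i,t}b)^*(a_{j,u}b)\,q_e
=\sum_{v^*v=e}c_{i,v}^*c_{j,v}\,q_e .
$$

Each matrix $(c_{i,v}^*c_{j,v})_{i,j}$ is a Gram matrix in the Hilbert module $A_v$, so it is positive. By Lemma 2, $(E(w_i^*w_j))_{i,j}$ is positive.

**Extension to $A\rtimes S$.** This is the usual Stinespring construction. For a representation $\pi$ of $A$ on $H$, the form

$$\langle y\otimes\xi,z\otimes\eta\rangle=\langle\xi,\pi''(E(y^*z))\eta\rangle$$

on $\mathcal A\odot H$ is positive semidefinite. Left multiplication by $a\in A_t$ is bounded, because $\|a\|^2-a^*a=c^*c$ for some $c$ in the unitisation of $A$. We obtain a representation $\operatorname{Ind}\pi$ of $A\rtimes S$ on the Hausdorff completion.

The isometry $V\colon\pi(b)\xi\mapsto b\otimes\xi$, for $b\in A$, satisfies

$$V^*\operatorname{Ind}\pi(w)V=\pi''(E(w))\qquad(w\in\mathcal A).$$

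Taking $\pi$ to be the universal representation shows that $E$ extends to a completely positive contraction. ∎

The **reduced crossed product** is

$$A\rtimes_rS=(A\rtimes S)/N,\qquad N=\bigcap_\pi\ker\operatorname{Ind}\pi.$$

This is the definition in [BEM, §4]. The expectation there satisfies (4) by construction. The induced Hilbert spaces there are built from the biduals $A_t''$, which changes nothing since $A_t$ is weak\* dense in $A_t''$.

From the construction we read off

$$
\|E(w)\|\le\|w+N\|,\qquad
\ker\operatorname{Ind}\pi=\{w:\pi''(E(ywz))=0\text{ for all }y,z\in\mathcal A\}. \tag{6}
$$

In particular, $N$ is the largest ideal of $A\rtimes S$ contained in $\ker E$.

## 3. A norm criterion

**Proposition 4.** *Let $\sigma\colon A\rtimes S\to D$ be a $*$-homomorphism to a C\*-algebra. Then $\ker\sigma\subseteq N$ if and only if*

$$
\operatorname{dist}(a,I_K)\le\Big\|\sigma\Big(a+\sum_{t\in K}a_t\Big)\Big\| \tag{7}
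$$

*for all finite $K\subseteq S$, $a\in A$ and $a_t\in A_t$.*

*Proof.* Assume (7), and let $w=\sum_{t\in F}a_t\in\mathcal A$. Given $e$ and a contraction $b\in A_e$, put $c=\sum_{t\in F,\,t\ge e}a_tb\in A_e$. Then $wb=c+\sum_{t\in K(e)}a_tb$. By (5), (2) and (7),

$$
\|E(w)bq_e\|=\|cq_e\|=\operatorname{dist}(c,I_{K(e)})\le\|\sigma(wb)\|\le\|\sigma(w)\|.
$$

By (3) and continuity, $\|E(w)\|\le\|\sigma(w)\|$ on $A\rtimes S$. So the ideal $\ker\sigma$ lies in $\ker E$, and hence in $N$.

Conversely, assume $\ker\sigma\subseteq N$, and let $w=a+\sum_{t\in K}a_t$. By (4), $E(w)(1-p_K)=a(1-p_K)$. Hence (2) and (6) give

$$\operatorname{dist}(a,I_K)\le\|E(w)\|\le\|w+N\|\le\|\sigma(w)\|.\qquad∎$$

## 4. Proof of Theorem 1

We recall the regular representations. For $x\in X$, the source fibre $Lx$ is a locally compact Hausdorff space. The Haar system gives a right invariant family of measures $\mu_x$ on these fibres. Let $L^2(Lx,\mathcal B)$ be the Hilbert $\mathcal B_x$-module completion of $C_c(Lx,\mathcal B)$. The convolution algebra $\mathfrak S(L)$ acts on it by

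$$
(\Lambda_x(f)\xi)(\gamma)=\int_{Lx}f(\gamma\eta^{-1})\xi(\eta)\,d\mu_x(\eta).
$$

By definition, $D=C_r^*(L,\mathcal B)$ is the completion of $\mathfrak S(L)$ for $\sup_x\|\Lambda_x(\cdot)\|$. Write $\lambda_x$ for the regular representations of $G$. We use the standard fact that regular representations are nondegenerate: the vector $f|_{Lx}$ is a limit of vectors $\Lambda_x(f)\xi$ with $\xi$ concentrated near $x$.

The cosets $G\gamma$, for $\gamma\in Lx$, are open in $Lx$ and partition it. So $Gx$ is clopen in $Lx$. Let $P_x$ be the projection onto $L^2(Gx,\mathcal B)$, and put

$$\Phi_x(d)=P_x\Lambda_x(d)P_x\qquad(d\in D),$$

viewed as an operator on $L^2(Gx,\mathcal B)$.

**Lemma 5.** *If $d\in D$ and $\Lambda_x(d)P_x=0$ for all $x\in X$, then $d=0$.*

*Proof.* Fix $x$. For $\gamma\in Lx$ with range $y$, and $b\in\mathcal B_\gamma$, define $(R_b\xi)(\eta\gamma)=\xi(\eta)b$. By right invariance, $R_b$ is a bounded linear map $L^2(Ly,\mathcal B)\to L^2(Lx,\mathcal B)$ intertwining $\Lambda_y$ and $\Lambda_x$. Hence $\Lambda_x(d)$ annihilates $R_b\xi$ for every $\xi\in C_c(Gy,\mathcal B)$.

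Let $M\subseteq C_c(Lx,\mathcal B)$ be the span of these sections, as $\gamma$, $b$ and $\xi$ vary. It is closed under multiplication by $C_c(Lx)$. Its values at $\gamma$ include $\mathcal B_y\mathcal B_\gamma$, which is dense in $\mathcal B_\gamma$. By a partition of unity, every element of $C_c(Lx,\mathcal B)$ is a uniform limit of elements of $M$ supported in a fixed compact set. So $M$ is dense in $L^2(Lx,\mathcal B)$, and $\Lambda_x(d)=0$. ∎

**Step 1: the unit fibre and its ideals.** The projection $P_x$ commutes with $\Lambda_x(A)$, and $\Phi_x(f)=\lambda_x(f)$ for $f\in\mathfrak S(G)$. By Lemma 5, the $*$-homomorphism $\bigoplus_x\Phi_x|_A$ is injective, hence isometric. Thus $A=C_r^*(G,\mathcal B)$ and $\Phi_x|_A=\lambda_x$.

Put $U_t=X\cap L_t$. Since $GL_tG=L_t$, this open subset of $X$ is $G$-invariant, and (1) gives

$$G|_{U_t}=G\cap L_t=\bigcup_{e\le t}L_e.$$

Partitions of unity show that $\mathfrak S(\bigcup O_i)=\sum\mathfrak S(O_i)$ for open sets $O_i$. Therefore

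$$
I_K=\overline{\mathfrak S(G|_{U_K})},\qquad\text{where } U_K=\bigcup_{t\in K}U_t. \tag{8}
$$

For the same reason, the inclusions $A_t\subseteq D$ induce a surjection $\sigma\colon A\rtimes S\to D$.

For $f\in\mathfrak S(L)$, the operator $\Phi_x(f)$ has integral kernel $f(\gamma\eta^{-1})$ with $\gamma,\eta\in Gx$. If such an arrow $\gamma\eta^{-1}$ lies in $L_t$, then $x\in GL_tG=L_t$. Hence

$$
\Phi_x(A_t)=0\qquad\text{for }x\notin U_t. \tag{9}
$$

**Step 2: $N\subseteq\ker\sigma$.** By tensoring with a faithful representation of $\mathcal B_x$, regard $\Phi_x$ and $\lambda_x$ as acting on a Hilbert space. We claim that

$$\Phi_x\circ\sigma=\lambda_x''\circ E.$$

It suffices to check this on $a\in A_t$.

If $x\notin U_t$, then (9) gives $\Phi_x(a)=0$ and $\lambda_x(I_t)=0$. So $\lambda_x''(p_t)=0$, and $\lambda_x''(E(a))=0$ too.

If $x\in U_t$, choose $e\le t$ with $x\in U_e$. For $b\in A_e$, (4) gives

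$$\Phi_x(a)\lambda_x(b)=\lambda_x(ab)=\lambda_x''(E(a))\lambda_x(b).$$

The restriction $\lambda_x|_{A_e}$ is nondegenerate, being the regular representation of $G|_{U_e}$ at $x$. This proves the claim.

Now let $w\in N$. Then $E(w^*w)=0$, so $\Phi_x(\sigma(w)^*\sigma(w))=0$. That is, $\Lambda_x(\sigma(w))P_x=0$ for all $x$. Lemma 5 gives $\sigma(w)=0$.

Thus $\sigma$ induces a surjection $A\rtimes_rS\to D$. By Proposition 4, it is injective if and only if $(*)$ holds.

**Step 3: verification of $(*)$.** Let $d=a+\sum_{t\in K}a_t\in D$.

In case (i), exactness and (8) identify $A/I_K$ with $C_r^*(G|_{X\setminus U_K},\mathcal B)$. By (9),

$$
\operatorname{dist}(a,I_K)=\sup_{x\notin U_K}\|\lambda_x(a)\|=\sup_{x\notin U_K}\|\Phi_x(d)\|\le\|d\|.
$$

In case (ii), we may assume by density that $a_t\in\mathfrak S(L_t)$. Since $G$ is clopen, $a_t|_G\in\mathfrak S(G\cap L_t)\subseteq I_t$. The kernel formula gives $\Phi_x(a_t)=\lambda_x(a_t|_G)$. Hence

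$$
\operatorname{dist}(a,I_K)\le\Big\|a+\sum_{t\in K}a_t|_G\Big\|=\sup_x\|\Phi_x(d)\|\le\|d\|.
$$

This proves Theorem 1. ∎

## 5. The general faithfulness theorems

Let $(A_t)$ again be any Fell bundle over $S$. Let $\tilde A\subseteq A''$ be the C\*-algebra generated by the range of $E$. The following contains [BEM, Proposition 4.10 and Theorems 7.3 and 7.4].

**Theorem 6.** *Let $\pi$ be a representation of $A$ on $H$. Each of the following statements implies the next.*

*(a) $\pi$ is the direct sum of all irreducible representations of $A$.*

*(b) For all finite $K\subseteq S$ and $a\in A$, if $\pi(a)H\subseteq\overline{\pi(I_K)H}$ then $a\in I_K$.*

*(c) $\pi''$ is faithful on $\tilde A$.*

*(d) $\operatorname{Ind}\pi$ is faithful on $A\rtimes_rS$.*

*Proof.* If $a\notin I_K$, some irreducible representation annihilates $I_K$ but not $a$. So (a) implies (b). By (6), (c) implies (d).

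Assume (b). It says that $\pi''$ is injective, hence isometric, on each C\*-algebra $A(1-p_K)$. Let $z$ be a finite sum of products of elements $E(a)$ with $a\in A_t$. Such elements $z$ are dense in $\tilde A$. Let $F$ be the finite set of indices $t$ that occur in $z$.

By (5), left multiplication by each factor $E(a)$ preserves $A_eq_e$. So, for a contraction $b\in A_e$, we have $zbq_e\in A_eq_e\subseteq A(1-p_{K(e)})$, and

$$\|zbq_e\|=\|\pi''(zbq_e)\|\le\|\pi''(z)\|.$$

By (3), $\|z\|\le\|\pi''(z)\|$. This proves (c). ∎
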